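# Short Proofs of the Capacity Bounds for Secure Network Function Computation with Source Security

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sink in a directed acyclic network must compute, without error, the sum of the messages held by several sources. A wiretapper who reads any $r$ edges must learn nothing about these messages. The main theorem of Guang, Bai and Yeung is a cut-set upper bound on the capacity of this model. We prove it in full generality by exhibiting one input for each value of the sum, any two of which differ on the untapped part of the cut. The argument takes two paragraphs and uses no information measures. We also give a short proof of their lower bound $C_{\min}-r$, over every finite field. It needs only Menger's theorem and the fact that a nonzero polynomial over an infinite field is nonzero at some point.

## I. Introduction

We study *secure network function computation* with *source security*, a model introduced by Guang, Bai and Yeung [1]. Each source of a network holds a message and a private random key. A single sink has to recover the sum of the messages, and the symbols on any $r$ edges have to be independent of the messages. With one source, this is secure network coding for one receiver. With $r=0$, it is the problem of computing a sum over a network.

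The main result of [1], its Theorem 1, says that the capacity is at most $|C|-|W|$ whenever $C$ cuts some sources off from the sink and $W\subseteq C$ is a wiretap set reachable only from those sources. A companion result, Theorem 10 of [1], gives a code of rate $C_{\min}-r$, where $C_{\min}$ is the smallest source-to-sink minimum cut. We give simpler proofs of both.

### A. Related Works

The upper bound is proved in [1] through two conditional-entropy identities for the sum of the messages behind the cut. One comes from an independence argument, and the other from enlarging the cut until it separates all the sources from the sink. Bai, Guang and Yeung [2] use this method when only the sum is to be protected. Xu, Chen and Ge [3] extend the bound to vector-linear functions, and Zhou and Fu [4] to general functions, again by entropy calculations on an enlarged cut. Xu, Ge and Liu [5] treat a related bound in the same way, and their calculation already concentrates on the message of a single source. These are the closest proofs known to us.

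Our proof replaces conditioning on random variables by a choice of inputs, and it combines two classical ideas. Shannon [6] observed that under perfect secrecy a possible cryptogram is compatible with every message. Counting the inputs that a cut must distinguish is the usual route to cut-set bounds without security [7], [8], and is akin to the fooling-set method [9].

For the lower bound, [1] reverses a multicast code to obtain a code for the sum, as in [10], [11]. It then applies a change of basis at the sources in the manner of Cai and Yeung [12]. Our construction uses the generic coding coefficients of Koetter and Médard [13] and the coset coding of Ozarow and Wyner [14]. Coset coding was applied to wiretap networks by El Rouayheb, Soljanin and Sprintson [15] and by Silva and Kschischang [16].

### B. Contributions and Organization of the Paper

The bounds are those of [1], and our contribution is their proofs. No result of [1] is used.

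- For the upper bound, we give an explicit injection from the values of the sum to the symbols on $C\setminus W$. It needs no entropy identity, no conditional independence and no enlarged cut. It applies to all codes, linear or not.
- For the lower bound, we choose the decoder first and let each source send a random preimage of its message. Security then follows by translating a coset. This removes the reversed network, the multicast theorem, the block-matrix rank calculation and the computation of conditional probabilities.

Section II fixes the model. Section III proves the upper bound. Section IV proves the lower bound and bounds the field size. Section V concludes.

## II. Preliminaries

### A. Model of Secure Network Function Computation

A network $\mathcal N$ is a finite directed acyclic graph with edge set $\mathcal E$, in which parallel edges are allowed. We write $\mathrm{In}(v)$ for the set of edges entering a node $v$. The nodes without incoming edges form the set of sources $S=\{\sigma_1,\dots,\sigma_s\}$. There is a sink $\rho\notin S$, and every other node has a path to it. The target function is the algebraic sum
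$$f(m_1,\dots,m_s)=m_1+\dots+m_s$$
over a finite field $\mathbb F_q$. A linear function with nonzero coefficients becomes this sum once each source rescales its message.

For a security level $r\ge 0$, the collection of wiretap sets is $\mathcal W_r=\{W\subseteq\mathcal E:|W|\le r\}$. For edge sets $W$ and $C$, put
$$D_W=\{\sigma\in S:\text{some path from }\sigma\text{ ends with an edge of }W\},$$
$$I_C=\{\sigma\in S:\text{every path from }\sigma\text{ to }\rho\text{ contains an edge of }C\}.$$
The family of cut sets is $\Lambda(\mathcal N)=\{C\subseteq \mathcal E:I_C\ne\emptyset\}$, and $C_{\min}$ is the least size of a cut set.

### B. Function-Computing Secure Network Code

In an $(\ell,n)$ code, source $\sigma_i$ holds a message $M_i$, uniform on $\mathbb F_q^\ell$, and a key $K_i$, uniform on a finite set $\mathcal K_i$. All the messages and keys are mutually independent, and we write $M_S=(M_1,\dots,M_s)$. An *input* is a tuple $x=(x_1,\dots,x_s)$ with $x_i=(m_i,k_i)\in\mathbb F_q^\ell\times\mathcal K_i$.

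Each edge $e$ carries a symbol $y_e(x)\in\mathbb F_q^n$. If $e$ leaves the source $\sigma_i$, this symbol is a function of $x_i$. Otherwise it is a function of the symbols entering the tail of $e$. The sink outputs a function of the symbols on $\mathrm{In}(\rho)$. For an edge set $E$, write $y_E(x)=(y_e(x):e\in E)$, and let $Y_E$ be the corresponding random variable.

The code is *admissible* if it meets two conditions.

- **Computability condition:** on every input, the sink outputs $m_1+\dots+m_s$.
- **Security condition:** for every $W\in\mathcal W_r$, $Y_W$ is independent of $M_S$.

The *secure computing capacity* $\widehat{\mathcal C}(\mathcal N,f,r)$ is the supremum of the rates $\ell/n$ of admissible codes, or $0$ if there is no such code.

## III. Upper Bound on the Secure Computing Capacity

Say that an edge $e$ *distinguishes* two inputs $x$ and $x'$ if $y_e(x)\ne y_e(x')$.

**Lemma 1.** *Every edge that distinguishes $x$ and $x'$ is the last edge of a path of distinguishing edges starting at a source $\sigma_j$ with $x_j\ne x'_j$.*

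*Proof.* The tail of a distinguishing edge is either such a source or a node entered by another distinguishing edge. Walk backwards. The walk ends because the graph is finite and acyclic. ∎

**Theorem 2** ([1, Theorem 1]). *For every network $\mathcal N$, every finite field $\mathbb F_q$ and every security level $r$,*
$$\widehat{\mathcal C}(\mathcal N,f,r)\le\min_{\substack{(W,C)\in\mathcal W_r\times\Lambda(\mathcal N):\\ W\subseteq C,\ D_W\subseteq I_C}}\big(|C|-|W|\big).$$

*Proof.* Fix an admissible $(\ell,n)$ code, a pair $(W,C)$ as in the minimum, a source $\sigma_i\in I_C$, and an input $x$ whose messages are all zero. For each $a\in\mathbb F_q^\ell$ there is an input $x^a$ such that

1. the message of $\sigma_i$ is $a$ and all other messages are zero;
2. $y_W(x^a)=y_W(x)$;
3. $x^a$ agrees with $x$ at every source outside $I_C$.

Indeed, by security the observation $y_W(x)$ has positive probability under every message vector, so some choice of keys gives 1 and 2. Now overwrite the keys outside $I_C$ with those of $x$. This gives 3. It preserves 2 by Lemma 1, since no source outside $I_C$ reaches $W$.

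Let $a\ne b$. The sink outputs $a$ on $x^a$ and $b$ on $x^b$, so some edge entering $\rho$ distinguishes these inputs. Lemma 1 gives a path of distinguishing edges to $\rho$ from a source at which the inputs differ. By 3 the path starts in $I_C$, so it meets $C$. By 2 it avoids $W$. Hence $a\mapsto y_{C\setminus W}(x^a)$ is injective, and $q^\ell\le q^{\,n(|C|-|W|)}$. ∎

**Remark 1.** The proof uses less than the security condition. It needs only that the *set* of possible observations on $W$ is the same for all message vectors. The probabilities of these observations play no role.

## IV. Linear (Function-Computing) Secure Network Coding

### A. Lower Bound on the Secure Computing Capacity

**Theorem 3** ([1, Theorem 10]). *For every finite field $\mathbb F_q$ and all integers $0\le r<R\le C_{\min}$, there is an admissible $\mathbb F_q$-linear code of rate $R-r$. In particular,*
$$\widehat{\mathcal C}(\mathcal N,f,r)\ge C_{\min}-r\qquad\text{for }0\le r\le C_{\min}.$$

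The case $r=C_{\min}$ of the inequality is trivial. The code is built in Section IV-B and verified in Section IV-C. Together, Theorems 2 and 3 recover the tightness criterion of [1].

**Corollary 4.** *If a cut set $C$ of size $C_{\min}$ contains a set $W$ of $r$ edges with $D_W\subseteq I_C$, then $\widehat{\mathcal C}(\mathcal N,f,r)=C_{\min}-r$.*

We use two standard facts.

- **Menger's theorem** [17]. If no set of fewer than $R$ edges meets every path from $\sigma$ to $\rho$, then there are $R$ edge-disjoint paths from $\sigma$ to $\rho$.
- **Nonvanishing.** Finitely many nonzero polynomials over a field $F$ are simultaneously nonzero at some point over $F$, provided that their product has degree less than $|F|$ in each variable. This is automatic if $F$ is infinite.

### B. Code Construction

Put $\ell=R-r$. Let $\mathcal W$ be a nonempty collection of sets of at most $r$ edges. For Theorem 3, take $\mathcal W=\mathcal W_r$. For each $i$, fix $R$ edge-disjoint paths from $\sigma_i$ to $\rho$.

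Source $\sigma_i$ will place the $R$ coordinates of a column vector $u_i$ on the first edges of its paths, and zero on its other outgoing edges. Every edge $e$ leaving a non-source node $v$ will carry $\sum_{d\in\mathrm{In}(v)}a_{d,e}\,y_d$, where the coefficients $a_{d,e}$ are still to be chosen. For every edge set $E$ we then have
$$y_E=\sum_{i=1}^s T_{i,E}\,u_i, \tag{1}$$
where $T_{i,E}$ is an $|E|\times R$ matrix whose entries are polynomials in the $a_{d,e}$. Write $T_i=T_{i,\mathrm{In}(\rho)}$.

The next lemma supplies a decoder $P$ to which each source can deliver any value while contributing nothing to a given wiretap set.

**Lemma 5.** *There are a finite extension $F$ of $\mathbb F_q$, coefficients $a_{d,e}\in F$, and an $\ell\times|\mathrm{In}(\rho)|$ matrix $P$ over $F$ with the following property. For every $i$, every $W\in\mathcal W$ and every $m\in F^\ell$, some $z\in F^R$ satisfies*
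$$T_{i,W}\,z=0\qquad\text{and}\qquad PT_i\,z=m.$$

*Proof.* Work first in the algebraic closure of $\mathbb F_q$, which is infinite.

Let $\Delta_i$ be the $R\times R$ minor of $T_i$ on the last edges of the paths of $\sigma_i$. Setting $a_{d,e}=1$ for consecutive edges of these paths, and $a_{d,e}=0$ otherwise, routes $u_i$ to the sink and gives $\Delta_i=\pm1$. So each $\Delta_i$ is a nonzero polynomial. Choose the $a_{d,e}$ so that no $\Delta_i$ vanishes. Every $T_i$ is now injective.

Since $T_{i,W}$ has at most $r$ rows, there is an $R\times\ell$ matrix $Z_{i,W}$ of rank $\ell$ with $T_{i,W}Z_{i,W}=0$. Then $T_iZ_{i,W}$ has rank $\ell$, and so it has a left inverse. Hence $\det(PT_iZ_{i,W})$ is a nonzero polynomial in the entries of $P$. Choose $P$ so that none of these determinants vanishes.

Let $F$ be the finite field generated over $\mathbb F_q$ by the $a_{d,e}$ and the entries of $P$ and of all the $Z_{i,W}$. Then $z=Z_{i,W}(PT_iZ_{i,W})^{-1}m$ has the required properties. ∎

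The code uses these coefficients and works as follows.

> Given its message $m_i\in F^\ell$, source $\sigma_i$ chooses $u_i$ uniformly among the solutions of $PT_iu_i=m_i$. The sink outputs $P\,y_{\mathrm{In}(\rho)}$.

Explicitly, $PT_i$ is surjective by Lemma 5, so it has a right inverse $L_i$. The source sends $u_i=L_im_i+k_i$, where its key is uniform on $\ker(PT_i)\cong F^r$. Identify $F$ with $\mathbb F_q^n$ as a vector space, where $n=[F:\mathbb F_q]$. The result is an $\mathbb F_q$-linear $(\ell n,n)$ code, whose rate is $R-r$.

### C. Verification of the Computability and Security Conditions

**Computability.** By (1), the sink outputs $\sum_iPT_iu_i=\sum_i m_i$.

**Security.** Fix $W\in\mathcal W$ and condition on $M_S=(m_1,\dots,m_s)$. By Lemma 5, choose $z_i$ with $T_{i,W}z_i=0$ and $PT_iz_i=m_i$. The vectors $u_i-z_i$ are independent, and $u_i-z_i$ is uniform on $\ker(PT_i)$. By (1),
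$$Y_W=\sum_{i=1}^sT_{i,W}\,(u_i-z_i).$$
The distribution of the right-hand side does not depend on the messages, so $Y_W$ is independent of $M_S$. This proves Theorem 3. ∎

### D. The Required Field Size of the Code Construction

Theorem 3 needs no estimate of degrees. Such an estimate shows when the field extension can be omitted.

**Theorem 6.** *Let $0\le r<R\le C_{\min}$, and let $\mathcal W$ be a nonempty collection of sets of at most $r$ edges. If $q>s|\mathcal W|$, there is a linear $(R-r,1)$ code over $\mathbb F_q$ that computes the sum and is secure against every $W\in\mathcal W$. In particular, $q>s\binom{|\mathcal E|}{r}$ suffices for security level $r$.*

*Proof.* We show that each determinant in the proof of Lemma 5 has degree at most one in each variable.

A path passes from $d$ to $e$ at most once. Therefore $T_i=T'+a_{d,e}\,\beta\gamma$, where the row $\gamma$ is the transfer from $u_i$ to $d$, the column $\beta$ is the transfer from $e$ to $\mathrm{In}(\rho)$, and none of $T',\beta,\gamma$ involves $a_{d,e}$. Since $\beta\gamma$ has rank at most one, $\Delta_i$ has degree at most one in $a_{d,e}$. Each entry of $P$ occurs in only one row of $PT_iZ_{i,W}$, and it occurs linearly, which gives the claim for the remaining determinants.

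The two choices in Lemma 5 involve $s$ and $s|\mathcal W|$ determinants, respectively. Both can therefore be made in $\mathbb F_q$, with the $Z_{i,W}$ also taken over $\mathbb F_q$. For the last assertion, let $\mathcal W$ consist of all sets of exactly $r$ edges. Every smaller set lies in one of them. ∎

The last assertion is [1, Corollary 14]. Theorem 13 of [1] sharpens it by a separate graph-theoretic reduction to a smaller collection of "primary" wiretap sets. Theorem 6 applies to that collection as well, but we do not reprove the reduction.

## V. Conclusion

Both bounds of [1] come from asking whether a source can change the sum without changing what the wiretapper sees. In a secure code this must be possible, and every such change has to cross the untapped part of the cut. This gives the upper bound. Conversely, a generic linear code leaves each source $C_{\min}-r$ dimensions in which to make such changes, and this gives the lower bound. We have not addressed the gap between the two bounds, or the algorithm of [1] for evaluating the upper bound.

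## References

[1] X. Guang, Y. Bai, and R. W. Yeung, "Secure network function computation for linear functions – Part I: Source security," arXiv:2207.06757, 2022. Theorem numbers refer to the arXiv version.

[2] Y. Bai, X. Guang, and R. W. Yeung, "Secure network function computation for linear functions, Part II: Target-function security," arXiv:2504.17514, 2025.

[3] M. Xu, Q. Chen, and G. Ge, "Network function computation with vector linear target function and security function," arXiv:2602.07316, 2026.

[4] Q. Zhou and F.-W. Fu, "Secure network function computation for general target and security functions," arXiv:2604.01051, 2026.

[5] M. Xu, G. Ge, and M. Liu, "Network function computation with different secure conditions," arXiv:2206.05468, 2022.

[6] C. E. Shannon, "Communication theory of secrecy systems," *Bell Syst. Tech. J.*, vol. 28, 1949.

[7] R. Appuswamy, M. Franceschetti, N. Karamchandani, and K. Zeger, "Network coding for computing: Cut-set bounds," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

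[8] C. Huang, Z. Tan, S. Yang, and X. Guang, "Comments on cut-set bounds on network function computation," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[9] E. Kushilevitz and N. Nisan, *Communication Complexity*. Cambridge University Press, 1997.

[10] R. Koetter, M. Effros, T. Ho, and M. Médard, "Network codes as codes on graphs," in *Proc. CISS*, 2004.

[11] B. K. Rai and B. K. Dey, "On network coding for sum-networks," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[12] N. Cai and R. W. Yeung, "Secure network coding on a wiretap network," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[13] R. Koetter and M. Médard, "An algebraic approach to network coding," *IEEE/ACM Trans. Netw.*, vol. 11, 2003.

[14] L. H. Ozarow and A. D. Wyner, "Wire-tap channel II," *AT&T Bell Lab. Tech. J.*, vol. 63, 1984.

[15] S. El Rouayheb, E. Soljanin, and A. Sprintson, "Secure network coding for wiretap networks of type II," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

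[16] D. Silva and F. R. Kschischang, "Universal secure network coding via rank-metric codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[17] K. Menger, "Zur allgemeinen Kurventheorie," *Fund. Math.*, vol. 10, 1927.
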